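\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\N{\mathbb N}
\def\cN{\mathcal N}
\def\cC{\mathcal C}
\def\cF{\mathcal F}
\def\cK{\mathcal K}
\def\cM{\mathcal M}
\def\cP{\mathcal P}
\def\fB{\mathfrak B}
\def\fm{\mathfrak m}
\def\Conf{{\rm Conf}}
\def\Hom{{\rm Hom}}
\def\re{{\rm Re}\,}
\def\<{\langle}
\def\>{\rangle}
\def\pf{\noindent{\bf Proof. }}
\def\qed{$\;\;\;\;\Box$\medskip}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}{\Large\bf Exchange vertex algebras generated by
non-abelian parafermion operators}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\bf Abstract}
We show that vertex operators on a vector space $W$ which pairwise satisfy
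exchange relations with matrix coefficients generate an algebra closed under
operator product expansion, with $W$ as a module. We assume a finiteness
condition which is automatic for finite-dimensional spaces of operators.
Neither the braid relation nor the convergence of products of more than two
operators is assumed; both are proved. As applications, we obtain generation
and reconstruction theorems in any linear braided monoidal category with
finite-dimensional morphism spaces, and we extend a theorem of Gao and Li to
abelian intertwining algebras, solving a problem that they raised.

\section{Introduction}

A vertex algebra is usually specified by a few generating fields. This is
justified by a theorem of Li ([Li1]; see also [FKRW]): mutually local vertex
operators on a vector space $W$ generate a vertex algebra, of which $W$ is a
module. Parafermion operators are not local. They obey relations
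\begin{equation}\label{eabelian}
(z_1-z_2)^{\kappa}a(z_1)b(z_2)=\lambda\,(z_2-z_1)^{\kappa}b(z_2)a(z_1)
\end{equation}
with complex $\kappa$ and $\lambda$. When these numbers come from bilinear
forms on an abelian grading group, Gao and Li ([GL], Theorems 3.14 and 3.15)
proved that the operators generate a generalized vertex algebra in the sense
of [DL]. They left open the extension to abelian intertwining algebras, where
$\lambda$ depends, through a $3$-cocycle, on the vector being acted on.

Since then, Bakalov and Kac [BK] have proved an existence theorem for a
larger class of scalar factors, and Bakalov and Villarreal ([BV1], [BV2])
have allowed logarithms, by replacing $\kappa$ with an operator whose tensor
components commute. Li [Li2] has treated matrix relations for single-valued
fields. In all of these works the monodromy is abelian. The singularities of
a product of $n$ fields are removed by commuting factors, one for each pair,
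and the proofs rest on this.

The chiral vertex operators of conformal field theory ([TK], [MS]) have
non-abelian monodromy. They satisfy {\em exchange relations} [RS]
\begin{equation}\label{enonabelian}
a(z_1)b(z_2)\ \sim\ \sum_r a_r(z_2)b_r(z_1),
\end{equation}
where $\sim$ denotes analytic continuation, and no such factors exist.
These operators are axiomatized by Huang's intertwining operator algebras
([H1], [C]). There the convergence and regularity of all $n$-fold products is
an axiom. It is verified by means of differential equations, which come from
a current algebra or from a cofiniteness condition ([TK], [H2]).

The main result of this paper (Theorem \ref{tmain}) is a generation theorem
for the relations (\ref{enonabelian}). Let $A$ be a finite-dimensional space
of fields on $W$, stable under $z\mapsto e^{2\pi i}z$. Suppose that products
of {\em two} fields of $A$ have regular singularities, of bounded order along
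$z_1=z_2$, and satisfy (\ref{enonabelian}) within $A$. Then all $n$-fold
products converge and have regular singularities, the exchange relations
satisfy the braid relation, and $A$ generates an algebra with an associative
operator product expansion, acting on $W$. No grading, Virasoro element or
translation operator is needed on $W$. The same holds for
infinite-dimensional $A$ under a local finiteness condition, which holds in
the setting of [GL].

The key step is Proposition \ref{pfg}, which says that the formal solutions
of a system of pairwise exchange relations form a finitely generated module
over the symmetric polynomials. Its proof, by reduction modulo a divisor, is
modeled on Grothendieck's Lefschetz theory [G]. The passage from a Noetherian
property to differential equations is familiar from [H2], and iterated
expansions of multivalued functions are used in a similar way in [Mo].

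There are four sections. Section 2 collects facts about multivalued functions
and defines exchange vertex algebras. Section 3 proves the main theorem.
Section 4 applies it to braided categories and to abelian intertwining
algebras.

\section{Definition and duality for exchange vertex algebras}

Vector spaces are over $\C$, and $\N=\{0,1,\dots\}$. For
$\mu=(\alpha,k)\in\C\times\N$ put $z^{\mu}=z^{\alpha}(\log z)^k$ and
$\re\mu=\re\alpha$. For a vector space $W$, let $W\<z\>$ be the space of
series $\sum w_\mu z^\mu$ in which $k$ is bounded and $\alpha$ ranges over
finitely many sets $\delta+\N$. A {\em field} on $W$ is an element
$a(z)=\sum a_\mu z^\mu$ of
$$\cF(W)=\Hom(W,W\<z\>).$$
The identity field is denoted by $I$. Let $\tau$ be the substitution
$z^\alpha\mapsto e^{2\pi i\alpha}z^\alpha$, $\log z\mapsto\log z+2\pi i$,
and let $\tau_j$ be this substitution in $z_j$. A series in $z_1,\dots,z_n$
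is {\em homogeneous of degree} $d$ if $\alpha_1+\cdots+\alpha_n=d$ in all its
terms; logarithms have degree $0$.

Put $z_{n+1}=0$ and
$$\Conf_n=\{z\in\C^n\mid z_i\ne z_j\mbox{ for }1\le i<j\le n+1\}.$$
A {\em multivalued function} is a holomorphic germ along
$\{z_1>\cdots>z_n>0\}$ which continues along every path in $\Conf_n$.
For $i<n$, let $\sigma_if$ be the continuation of $f$ along the path on which
$z_i$ and $z_{i+1}$ trade places by a clockwise half-turn about their
midpoint. Let $\tau_jf$ be its continuation as $z_j$ goes once
counterclockwise around a circle centered at $0$. These operators generate an
action of $\fB_n=\pi_1(\Conf_n/S_n)$, and the $\sigma_i$ satisfy the braid
relations.

Let $E=\sum z_j\partial_j$. Denote by $\cN_n(d)$ the space of multivalued
functions $f$ such that a power of $E-d$ kills $f$, the branches of $f$ span
a finite-dimensional space, and $f$ has moderate growth at the generic points
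of the hyperplanes $z_i=z_j$, $i<j\le n+1$. The last condition means that
each branch is there a finite sum of terms $(z_i-z_j)^\mu h$ with $h$
holomorphic. Put $\cN_n=\bigoplus_d\cN_n(d)$ and $\cN_0=\C$. These are the
functions of {\em Nilsson class}. Note that $\cN_1(d)=z^d\C[\log z]$.

An interval $[i,j]\subset[1,n+1]$ with $m=j-i\ge1$ determines $m$ {\em inner}
variables $z_i-z_j,\dots,z_{j-1}-z_j$ and $n-m$ {\em outer} variables
$z_1,\dots,z_{i-1},z_j,\dots,z_n$. The following is standard.

\begin{prop}\label{pdeligne}
For small values of the inner variables, each $f\in\cN_n(d)$ has a unique
convergent expansion along $[i,j]$,
$$f=\sum_e f_e,\qquad f_e\in\cN_m(e)\otimes\cN_{n-m}(d-e),$$
where $e$ ranges over finitely many sets $\delta+\N$.

(a) Expansions along nested or disjoint intervals can be performed in either
order.

(b) Continuation along a path which moves only the inner variables, or only
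the outer variables, can be performed term by term.
\end{prop}

\pf We use Deligne's theorem ([D], II.4, II.5 and III.1). Suppose that the
branches of a multivalued function on a smooth variety span a
finite-dimensional space, and have moderate growth at the generic points of
the boundary divisor of one smooth compactification. Then, on any smooth
compactification whose boundary has normal crossings $y_1\cdots y_r=0$, each
branch is locally a finite sum of terms $y_1^{\mu_1}\cdots y_r^{\mu_r}h$ with
$h$ holomorphic.

Apply this to ${\mathbb P}^n$ and to the wonderful model [DP] of our
arrangement. In that model $[i,j]$ gives a boundary divisor with open part
$(\Conf_m/\C^\times)\times\Conf_{n-m}$, and the divisors of nested or
disjoint intervals cross normally. The Taylor expansions of the functions $h$
give the expansion, together with (a) and (b). Each $f_e$ is of Nilsson class
on $\Conf_m\times\Conf_{n-m}$. Its monodromy representation is a quotient of
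a tensor product of finite-dimensional representations of the two fundamental
groups. By Deligne's equivalence between local systems and regular algebraic
connections, $f_e$ is therefore a finite sum of products. \qed

We write the expansion along $[i,i+1]$ as
$$f=\sum_\mu(z_i-z_{i+1})^\mu R_i^\mu f,\qquad R_i^\mu f\in\cN_{n-1},$$
and renumber the outer variables in order. Expanding along
$[n,n+1]$, $[n-1,n+1]$, \dots\ gives the expansion in the region
$|z_1|\gg\cdots\gg|z_n|$,
$$\iota:\cN_n\longrightarrow\C\<z_1\>\cdots\<z_n\>.$$
The map $\iota$ is injective, and it commutes with $\tau_j$, $\partial_j$ and
multiplication by polynomials.

When an index $i<n$ is under discussion, $\fm$ denotes a monomial
$\prod_{j\ne i,i+1}z_j^{\mu_j}$, and $t[\fm]$ denotes its coefficient in a
series $t$. Thus $t[\fm]$ is a series in $z_i$ and $z_{i+1}$.

\begin{lem}\label{lpair}
Let $i<n$.

(a) If $f\in\cN_n$, then $(\iota f)[\fm]=\iota g$ for some $g\in\cN_2$.
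Moreover $(\iota\sigma_if)[\fm]=\iota\sigma_1g$, and the coefficient of $\fm$
in $\iota R_i^\mu f$ is $R_1^\mu g$.

(b) For $\gamma\in\fB_{n-1}$ there are $i'<n$ and $\tilde\gamma\in\fB_n$ with
$\gamma R_i^\mu=R_{i'}^\mu\tilde\gamma$ for all $\mu$. If $\gamma$ lies in
the subgroup generated by the $\sigma_j$, so does $\tilde\gamma$. For $n=3$,
\begin{equation}\label{ecable}
\sigma_1R_1^\mu=R_2^\mu\sigma_1\sigma_2,\qquad
\sigma_1R_2^\mu=R_1^\mu\sigma_2\sigma_1 .
\end{equation}
\end{lem}

\pf (a) By Proposition \ref{pdeligne}(a) we may compute $\iota$ by expanding
along $[i+1,n+1]$ last. Before this last step, the coefficient of $\fm$ is a
function $g\in\cN_2$ of $z_i,z_{i+1}$. The path defining $\sigma_i$ moves
only these two variables, and $[i,i+1]$ is contained in or disjoint from each
interval used so far. Now apply Proposition \ref{pdeligne}.

(b) Move the points along $\gamma$, keeping $z_i-z_{i+1}$ equal to a small
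positive constant, and apply Proposition \ref{pdeligne}(b). \qed

Let $\cC_n(W)$ be the space of formal sums $f=\sum_df_d$, with
$f_d\in W\otimes\cN_n(d)$, such that $f_d=0$ for $\re d\ll0$ and the
$\fB_n$-orbit of $f$ spans a finite-dimensional space. We call its elements
{\em correlators}. The operations above apply to each $f_d$. We have
$\cC_1(W)=W\<z\>$, and $R_i^\mu$ maps $\cC_n(W)$ to $\cC_{n-1}(W)$ for $i<n$
by Lemma \ref{lpair}(b).

\begin{de}\label{dalgebra}
{\em An {\em exchange vertex algebra} is a vector space $V$ with a vector
${\bf 1}$ and a linear map $Y:V\to\cF(V)$ satisfying the following axioms.

(V1) $Y({\bf 1},z)=I$, and $Y(v,z){\bf 1}=v+zDv+\cdots\in V[[z]]$, where the
operator $D$ so defined satisfies
$[D,Y(v,z)]=Y(Dv,z)=\frac{d}{dz}Y(v,z)$.

(V2) For $u,v,w\in V$ there is $\Phi(u,v;w)\in\cC_2(V)$ with
\begin{align}
\iota\,\Phi(u,v;w)&=Y(u,z_1)Y(v,z_2)w,\label{eproduct}\\
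\sum_\mu x^\mu R_1^\mu\Phi(u,v;w)&=Y(Y(u,x)v,z_2)w.\label{eiterate}
\end{align}

(V3) For $u,v\in V$ there are finitely many $u_r,v_r\in V$ with
\begin{equation}\label{eexchange}
\sigma_1\Phi(u,v;w)=\sum_r\Phi(u_r,v_r;w)\qquad\mbox{for all }w.
\end{equation}
A {\em module} is a space $W$ with a linear map $Y_W:V\to\cF(W)$ such that
$Y_W({\bf 1},z)=I$ and (V2), (V3) hold for $w\in W$, with correlators in
$\cC_2(W)$.}
\end{de}

\begin{rem}
{\em These are the duality properties of a vertex algebra, with rational
functions replaced by functions of Nilsson class. When the monodromy is
scalar they amount to a Jacobi identity; see the proof of Corollary
\ref{caia}.}
\end{rem}

\section{Exchange vertex algebras generated by fields}

Fix a vector space $W$.

\begin{de}\label{dexchange}
{\em An ordered pair of fields $(a,b)$ is {\em compatible} if for each
$w\in W$ there is $\<a,b;w\>\in\cC_2(W)$ with
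$\iota\<a,b;w\>=a(z_1)b(z_2)w$, and there is $N$, independent of $w$, such
that $R_1^\mu\<a,b;w\>=0$ for $\re\mu<-N$. We then define fields
$a_{(\mu)}b$ by
$$(a_{(\mu)}b)(z)w=R_1^\mu\<a,b;w\>,\qquad
Y(a,x)b=\sum_\mu x^\mu a_{(\mu)}b .$$
A subspace $A\subset\cF(W)$ with $I\in A$ and $\tau A=A$ is an
{\em exchange space} if all pairs in $A$ are compatible and, for $a,b\in A$,
there are finitely many $a_r,b_r\in A$ with
\begin{equation}\label{efieldexchange}
\sigma_1\<a,b;w\>=\sum_r\<a_r,b_r;w\>\qquad\mbox{for all }w\in W.
\end{equation}}
\end{de}

The requirement $I\in A$ is harmless, since $\<a,I;w\>=a(z_1)w$ and
$\<I,a;w\>=a(z_2)w$ are interchanged by $\sigma_1$.

Let $A$ be an exchange space, and let $A^n$ be the span of the products
$a_1(z_1)\cdots a_n(z_n)$ with $a_j\in A$. For $p\in A^n$ and $w\in W$, each
coefficient $(pw)[\fm]$ lies in $\iota\,\cC_2(W)$. Applying $\sigma_1$ to
these correlators has the same effect as applying (\ref{efieldexchange}) in
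positions $i,i+1$. Hence this substitution defines injective linear operators
$\sigma_i$ on $A^n$ and on $A^nw$. The $\tau_j$ also act on both spaces.
At this stage we do not know that the $\sigma_i$ satisfy the braid relation.

\begin{de}\label{dfinite}
{\em $A$ is {\em locally finite} if for all $n$, $p\in A^n$ and $w\in W$:

(F1) the orbit of $p$ under the $\sigma_i$ spans a finite-dimensional space;

(F2) the orbit of $pw$ under the $\sigma_i$ and $\tau_j$ spans a
finite-dimensional space.}
\end{de}

Both conditions are automatic if $A$ is finite-dimensional, or is a directed
union of finite-dimensional exchange spaces.

We first study the formal solutions of a system of exchange relations. Let
$T$ be a finite-dimensional space with endomorphisms
$\sigma_1,\dots,\sigma_{n-1},\tau_1,\dots,\tau_n$, subject to no relations.
Let $H_n(T)_d$ be the space of linear maps
$\xi:T\to\C\<z_1\>\cdots\<z_n\>$ whose values are homogeneous of degree $d$
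and which satisfy, for all $t\in T$:

\smallskip
(H1) $\xi(\tau_jt)=\tau_j\xi(t)$ for all $j$;

(H2) $z_n^\mu$ occurs in $\xi(t)$ only if $\re\mu\ge0$;

(H3) for all $i<n$ and $\fm$ we have $\xi(t)[\fm]=\iota g$ and
$\xi(\sigma_it)[\fm]=\iota\sigma_1g$, where $g\in\cN_2$ and $R_1^\mu g=0$ for
$\re\mu<0$.
\smallskip

\noindent By (H1), the exponents of each $z_j$ lie in finitely many classes
modulo $\Z$, and the powers of $\log z_j$ are bounded, in terms of $T$ alone.

Let $\Lambda_n=\C[e_1,\dots,e_n]$ be the ring of symmetric polynomials, with
the $e_j$ elementary. The coefficients $P[\fm]$ of $P\in\Lambda_n$ are
symmetric in $z_i,z_{i+1}$, so multiplication by them commutes with
$\sigma_1$. Therefore $H_n(T)=\bigoplus_dH_n(T)_d$ is a graded
$\Lambda_n$-module.

\begin{lem}\label{lwronskian}
If $H_2(T)_d\ne0$, then $\re d\ge-\dim T$.
\end{lem}

\pf Let $0\ne\xi\in H_2(T)_d$. The space
$L=\iota^{-1}\xi(T)\subset\cN_2(d)$ is finite-dimensional and stable under
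the generators of $\fB_2$, hence under $\fB_2$. On $\cN_2(d)$ we have
$\tau_1\tau_2=e^{2\pi iE}$, so an eigenvector of $\tau_1\tau_2$ is killed by
$E-d$. Thus $L\cap\ker(E-d)$ is nonzero and $\fB_2$-stable. Write a basis of
it as $z_1^d\varphi_l(z_2/z_1)$, $1\le l\le r$, where $r\le\dim T$.

The span of the $\varphi_l(y)$ is stable under monodromy on
$\C\setminus\{0,1\}$. For every $\varepsilon>0$ and every $\varphi$ in this
span, the derivative $\varphi^{(k)}$ is $O(|y|^{-k-\varepsilon})$ at $0$ by
(H2), and $O(|1-y|^{-k-\varepsilon})$ at $1$ by (H3). It is
$O(|y|^{\re d-k+\varepsilon})$ at $\infty$, by (H2) applied to
$\sigma_1(z_1^d\varphi(z_2/z_1))=z_2^d\varphi(z_1/z_2)$.

Monodromy multiplies the Wronskian of the $\varphi_l$ by constants. So the
Wronskian equals $y^p(1-y)^qP(y)$, where $P$ is a polynomial with
$P(0)P(1)\ne0$. Put $\rho=r(r-1)/2$. The three estimates give
$$\re p\ge-\rho,\qquad\re q\ge-\rho,\qquad\re(p+q)\le r\,\re d-\rho.$$
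Hence $\re d\ge-(r-1)/2$. \qed

The next proposition replaces the removal of singularities by the factors in
(\ref{eabelian}).

\begin{prop}\label{pfg}
The $\Lambda_n$-module $H_n(T)$ is finitely generated.
\end{prop}

\pf For $n=1$, each $H_1(T)_d$ is finite-dimensional. It vanishes unless
$\re d\ge0$ and $d$ lies in one of finitely many classes modulo $\Z$. For
$\re d\ge0$, multiplication by $z_1$ maps it onto $H_1(T)_{d+1}$. This
settles the case $n=1$.

Let $n\ge2$, and let $\xi\in H_n(T)$ be homogeneous. Write $\xi_\mu(t)$ for
the coefficient of $z_n^\mu$ in $\xi(t)$. We claim that
\begin{equation}\label{eleading}
(z_1\cdots z_{n-1})^c\xi_\mu\in H_{n-1}(T)\qquad
\mbox{for integers }c\ge\dim T+\re\mu,
\end{equation}
where $H_{n-1}(T)$ is formed by forgetting $\sigma_{n-1}$ and $\tau_n$.
Conditions (H1) and (H3) are inherited from $\xi$. To check (H2), take the
coefficient in $\xi$ of a monomial in $z_1,\dots,z_{n-2}$. It is a
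homogeneous element of $H_2(T)$, formed with
$\sigma_{n-1},\tau_{n-1},\tau_n$. If it is nonzero, its degree has real part
at least $-\dim T$ by Lemma \ref{lwronskian}. So the exponents of $z_{n-1}$
in $\xi_\mu$ have real part at least $-\dim T-\re\mu$. This proves
(\ref{eleading}).

Only finitely many $\mu$ with $0\le\re\mu<1$ can occur, say
$\mu_1,\dots,\mu_k$. With $c=\dim T+1$, define
$$\pi:H_n(T)\to H_{n-1}(T)^k,\qquad
\pi(\xi)=\big((z_1\cdots z_{n-1})^c\xi_{\mu_l}\big)_{l=1}^k .$$
Clearly $\pi$ kills $e_nH_n(T)$. Conversely, if $\pi(\xi)=0$, then $\xi/e_n$
satisfies (H1) and (H2). It also satisfies (H3), because division by
$z_iz_{i+1}$ preserves $\cN_2$, commutes with $\sigma_1$, and does not change
the order along $z_i=z_{i+1}$. Thus $\ker\pi=e_nH_n(T)$.

For $j<n$, the map $\pi$ intertwines $e_j(z_1,\dots,z_n)$ with
$e_j(z_1,\dots,z_{n-1})$, since these differ by a multiple of $z_n$. By
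induction, and since $\Lambda_{n-1}$ is Noetherian, $H_n(T)/e_nH_n(T)$ is
finitely generated. Lift homogeneous generators to
$\xi^1,\dots,\xi^r\in H_n(T)$.

A nonzero homogeneous $\xi$ is not divisible by all powers of $e_n$, by (H2).
So it is a power of $e_n$ times an element with nonzero image in the
quotient. Hence the real parts of the degrees in $H_n(T)$ are bounded below.
By the graded Nakayama lemma, the $\xi^l$ generate $H_n(T)$. \qed

\begin{prop}\label{pconvergence}
If $\xi\in H_n(T)$ and $t\in T$, then $\xi(t)\in\iota\,\cN_n$.
\end{prop}

\pf The case $n=1$ is clear, and we use induction on $n$. It is enough to
treat homogeneous generators $\xi^1,\dots,\xi^r$.

The operators $\theta_k=\sum_jz_j^{k+1}\partial_j$, $k\ge0$, preserve
$H_n(T)$. This is clear for (H1) and (H2). For (H3), the terms with
$j\ne i,i+1$ only form finite linear combinations of the series
$\xi(t)[\fm]$. The other two terms form a vector field which is symmetric in
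$z_i,z_{i+1}$ and tangent to $z_i=z_{i+1}$. Hence each $\theta_k\xi^l$ is a
$\Lambda_n$-combination of the generators.

If $\prod_{j\le n,\,j\ne i}(u-z_j)=\sum_kc_ku^k$, then
$\sum_kc_k\theta_k=z_i\prod_{j\le n,\,j\ne i}(z_i-z_j)\partial_i$. So the
column $v=(\xi^l(t))_l$ satisfies
\begin{equation}\label{esystem}
z_i\prod_{j\le n,\ j\ne i}(z_i-z_j)\,\partial_iv=Q_iv\qquad(1\le i\le n),
\end{equation}
with polynomial matrices $Q_i$.

By (\ref{eleading}) and induction, the coefficient of each $z_n^\mu$ in $v$
is the expansion of a column of functions in $\cN_{n-1}$. Since $\iota$ is
injective, (\ref{esystem}) still holds with these functions in place of their
expansions. Now $v$ is a finite sum of terms $z_n^\mu$ times power series in
$z_n$. Choose one exponent in each class modulo $\Z$, and collect these power
series into one column $G=\sum G_kz_n^k$. Equation (\ref{esystem}) for $i=n$
takes the form $z_n\partial_nG=(\sum B_kz_n^k)G$, where the matrix is
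holomorphic for $|z_n|<\min_{j<n}|z_j|$. Thus
$$(k-B_0)G_k=\sum_{l\ge1}B_lG_{k-l}.$$
As $(k-B_0)^{-1}=O(1/k)$, the usual majorant argument shows that $G$
converges for small $z_n$, locally uniformly in the other variables.

The sum is a germ satisfying $dv=\omega v$, with $\omega$ a matrix of
holomorphic $1$-forms on $\Conf_n$. Such a germ extends to any ball in
$\Conf_n$ centered at a point of its domain: solve the equation along the
radii, and apply the identity theorem. No integrability of $\omega$ is needed
for this. So $v$ continues along every path. A solution is determined by its
value at one point, so the branches of $v$ span a finite-dimensional space.
At a generic point of each hyperplane, one of the equations (\ref{esystem})
has at most a simple pole in a transversal direction, so the growth is
moderate. Finally, a homogeneous series of degree $d$ with bounded
logarithms is killed by a power of $E-d$. \qed

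For $N\in\N$, define $H_n^N(T)_d$ in the same way, with the bound $0$ on
$\re\mu$ in (H2) and (H3) replaced by $-N$. Multiplication by the symmetric
polynomial $e_n^N\prod_{i<j\le n}(z_i-z_j)^{2N}$ embeds it in a homogeneous
component of $H_n(T)$. This polynomial is invertible in $\cN_n$, so the two
propositions give:

\begin{coro}\label{cfinite}
The space $H_n^N(T)_d$ is finite-dimensional, it vanishes for $\re d\ll0$,
and its elements take values in $\iota\,\cN_n(d)$. $\;\;\;\;\Box$
\end{coro}

We now return to fields.

\begin{thm}\label{tcorrelators}
Let $A$ be an exchange space satisfying (F2). For $p\in A^n$ and $w\in W$
there is a unique $\<p;w\>\in\cC_n(W)$ with $\iota\<p;w\>=pw$. Moreover
$$\sigma_i\<p;w\>=\<\sigma_ip;w\>,\qquad\tau_j\<p;w\>=\<\tau_jp;w\>.$$
In particular, the operators $\sigma_i$ on $A^n$ satisfy the braid relations.
\end{thm}

\pf Let $T\subset A^nw$ be the span of the orbit of $pw$. A basis of $T$
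involves finitely many products of fields. So one $N$ bounds the orders of
all $t\in T$ along $z_n=0$, and the orders of all $t[\fm]$ along
$z_i=z_{i+1}$. Let $t_d$ be the homogeneous component of $t$ of degree $d$.
For every linear form $w'$ on $W$, the map $t\mapsto w'(t_d)$ then belongs to
$H_n^N(T)_d$.

By Corollary \ref{cfinite}, the series $w'(t_d)$ lie in a finite-dimensional
subspace of $\iota\,\cN_n(d)$ which is independent of $w'$ and is zero for
$\re d\ll0$. Hence $t_d\in W\otimes\iota\,\cN_n(d)$, and $t=\iota f$ for a
formal sum $f=\sum f_d$. By Lemma \ref{lpair}(a), $\iota$ intertwines the two
definitions of $\sigma_i$; it also commutes with $\tau_j$. So the
$\fB_n$-orbit of $f$ lies in $\iota^{-1}T$, and $f\in\cC_n(W)$. \qed

If $p=a_1(z_1)\cdots a_n(z_n)$, we also write $\<a_1,\dots,a_n;w\>$ for
$\<p;w\>$. The next lemma is immediate from Lemma \ref{lpair}(a).

\begin{lem}\label{lope}
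Let $a_1,\dots,a_n$ be fields, with $(a_i,a_{i+1})$ compatible. If
$f\in\cC_n(W)$ and $\iota f=a_1(z_1)\cdots a_n(z_n)w$, then
$\iota R_i^\mu f$ is the same product with the pair $a_i,a_{i+1}$ replaced by
the single field $(a_i)_{(\mu)}a_{i+1}$. $\;\;\;\;\Box$
\end{lem}

We also need the expansion of a correlator when all its fields come together,
with bounds independent of $w$.

\begin{lem}\label{luniform}
Let $A$ be a locally finite exchange space and $p\in A^{m+1}$. There is a
unique $\Phi(p)\in\cC_m(\cF(W))$ such that, for every $w$, the expansion of
$\<p;w\>$ along $[1,m+1]$ is $\Phi(p)w$.
\end{lem}

\pf Let $T$ be the span of the orbit of $p$ under the $\sigma_i$. It is
finite-dimensional by (F1), hence stable under the $\sigma_i^{-1}$. The
generators of $\fB_m$, acting on the inner variables, are induced by motions
of $z_1,\dots,z_m$ near the fixed point $z_{m+1}$. These motions are words in
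$\sigma_1^{\pm1},\dots,\sigma_m^{\pm1}$. Let the generators act on $T$
through these words. By Lemma \ref{lope} there is $N$ such that
$R_i^\mu\<q;w\>=0$ for all $q\in T$, $w\in W$, $i\le m$ and $\re\mu<-N$.

Fix $w$, a linear form $w'$, a monomial $z_{m+1}^\nu$ and a degree $e$. Let
$g(q)\in\cN_m(e)$ be the coefficient of $z_{m+1}^\nu$ in the term of inner
degree $e$ of the expansion of $w'\<q;w\>$. By Theorem \ref{tcorrelators},
Proposition \ref{pdeligne} and Lemma \ref{lpair}(a), the map
$q\mapsto\iota g(q)$ belongs to $H_m^N(T)_e$. So $g(p)$ lies in a
finite-dimensional subspace of $\cN_m(e)$ which is independent of $w,w',\nu$
and is zero for $\re e\ll0$.

Expanding in a basis of this subspace defines the component of $\Phi(p)$ of
degree $e$. Its coefficients are fields, since they are finite linear
combinations of the fields
$w\mapsto R_1^{\mu_1}\cdots R_m^{\mu_m}\<p;w\>$. Finally, the $\fB_m$-orbit
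of $\Phi(p)$ lies in the finite-dimensional space $\Phi(T)$. \qed

The following is the analogue of Dong's lemma ([GL], Proposition 3.8).

\begin{prop}\label{pdong}
Let $A$ be a locally finite exchange space. Then the span $A'$ of the fields
$a_{(\mu)}b$, $a,b\in A$, is a locally finite exchange space containing $A$.
\end{prop}

\pf Taylor's formula gives $Y(a,x)I=a(z+x)$, so $A\subset A'$. Let
$c_j=(a_j)_{(\mu_j)}b_j$ with $a_j,b_j\in A$. Let $p\in A^{2n}$ be the
product of $a_1,b_1,\dots,a_n,b_n$, and put
$R=R_n^{\mu_n}\cdots R_1^{\mu_1}$. Repeated use of Lemma \ref{lope} gives
\begin{equation}\label{econtract}
\iota R\<p;w\>=c_1(z_1)\cdots c_n(z_n)w.
\end{equation}
In particular, $R$ induces a linear map from $A^{2n}$ to the span of the
$n$-fold products of fields in $A'$.

Since $\tau A=A$ and (F1) holds, the $\tau_j$ and $\sigma_i$ are invertible
on $A^{2n}$. By Lemma \ref{lpair}(b) and Theorem \ref{tcorrelators}, for
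$\gamma\in\fB_n$ there is $\tilde\gamma\in\fB_{2n}$ with
\begin{equation}\label{emove}
\gamma R\<p;w\>=R'\<\tilde\gamma p;w\>\qquad\mbox{for all }w.
\end{equation}
Here $R'$ is $R$ with $\mu_1,\dots,\mu_n$ permuted, and $\tilde\gamma$ is a
word in the $\sigma_i^{\pm1}$ if $\gamma$ is.

Taking $n=1$ and $\gamma=\tau_1^{\pm1}$ gives $\tau A'=A'$. Next take $n=2$.
By (\ref{econtract}), $\<c_1,c_2;w\>=R\<p;w\>$ exists. By Proposition
\ref{pdeligne}(a), its expansion along $[1,2]$ is obtained by contracting the
two pairs in $\Phi(p)w$. So the exponents of the inner variable have real
parts of the form $\re e-\re\mu_1-\re\mu_2$, where $e$ is a degree occurring
in $\Phi(p)$. These are bounded below independently of $w$, by Lemma
\ref{luniform}. Hence $(c_1,c_2)$ is compatible. Taking $\gamma=\sigma_1$ in
(\ref{emove}) gives (\ref{efieldexchange}) for $c_1,c_2$. Thus $A'$ is an
exchange space.

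Finally, there are at most $n!$ operators $R'$. By (\ref{emove}) and Lemma
\ref{lpair}(a), the orbits in (F1) and (F2) for $c_1(z_1)\cdots c_n(z_n)$ lie
in the sum of the images, under these operators, of the corresponding
finite-dimensional spaces for $p$. \qed

We can now prove the main theorem.

\begin{thm}\label{tmain}
Let $A$ be a locally finite exchange space on $W$, for example a
finite-dimensional exchange space. Then the fields
\begin{equation}\label{espan}
(a_1)_{(\mu_1)}\cdots(a_r)_{(\mu_r)}I\qquad(r\in\N,\ a_j\in A)
\end{equation}
are defined, and they span a locally finite exchange space $\<A\>$ which is
closed under all products. The triple $(\<A\>,Y,I)$ is an exchange vertex
algebra, and $W$ is an $\<A\>$-module with $Y_W(a,z)=a(z)$.
\end{thm}

\pf Let $V$ be the union of $A\subset A'\subset A''\subset\cdots$. By
Proposition \ref{pdong} it is a locally finite exchange space, and it is
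closed under products. Lemma \ref{luniform} with $m=1$ gives
$Y(a,x)b\in V\<x\>$ for $a,b\in V$.

We have $Y(I,x)a=a$ and $Y(a,x)I=a(z+x)$, so $D=d/dz$. In the variables
$x=z_1-z_2$ and $z=z_2$ we have $\partial_1=\partial_x$ and
$\partial_1+\partial_2=\partial_z$. Applying these operators to $\<a,b;w\>$
gives
$$Y(Da,x)b=\partial_xY(a,x)b,\qquad DY(a,x)b=Y(Da,x)b+Y(a,x)Db.$$
This proves (V1).

For $a,b,c\in V$, put $\Phi(a,b;c)=\Phi(a(z_1)b(z_2)c(z_3))$. By Proposition
\ref{pdeligne}(a) and Lemma \ref{lope}, the coefficient of $x_1^\mu x_2^\nu$
in $\iota\Phi(a,b;c)$ is the field
$$w\mapsto R_1^\mu R_2^\nu\<a,b,c;w\>=\big(a_{(\mu)}(b_{(\nu)}c)\big)(z)w.$$
This proves (\ref{eproduct}), and shows that $\Phi(a,b;c)\in\cC_2(V)$. In the
same way, the coefficient of $x_2^\nu$ in $R_1^\mu\Phi(a,b;c)$ is the field
$$w\mapsto R_1^\nu R_1^\mu\<a,b,c;w\>=\big((a_{(\mu)}b)_{(\nu)}c\big)(z)w,$$
which proves (\ref{eiterate}). Let $a_r,b_r$ be as in
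(\ref{efieldexchange}). Theorem \ref{tcorrelators} gives
$\sigma_1\<a,b,c;w\>=\sum_r\<a_r,b_r,c;w\>$. Expanding along $[1,3]$ gives
(V3), by Proposition \ref{pdeligne}(b). The module axioms for $W$ hold by
Definition \ref{dexchange}.

It remains to show that the span $U$ of (\ref{espan}) is all of $V$. Let $K$
be the set of $a\in V$ with $a_{(\mu)}U\subset U$ for all $\mu$. If
$a,b\in K$ and $c\in U$, then $\Phi(a,b;c)\in\cC_2(U)$ by (\ref{eproduct}).
Hence $a_{(\mu)}b\in K$ by (\ref{eiterate}). Since $A\subset K$, we get
$K=V$. As $a$ is the constant term of $Y(a,x)I$, it follows that $U=V$. \qed

\begin{rem}
{\em Condition (F2) is necessary for Theorem \ref{tcorrelators}, since the
$\fB_n$-orbit of a correlator spans a finite-dimensional space. We do not
know whether, for a general infinite-dimensional $A$, the case $n=2$ of (F2)
implies the other cases.}
\end{rem}

\begin{rem}
{\em Let $W$ be a finite direct sum of modules for a vertex operator algebra.
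Let $A$ be spanned by $I$ and the fields ${\mathcal Y}(u,z)$, where
${\mathcal Y}$ ranges over a finite-dimensional $\tau$-stable space of
intertwining operators. Suppose that products of two such fields are
compatible, and continue to sums of products of such fields with the same two
vectors inserted, as in the commutativity of [H1]. Letting $u$ range over
finite-dimensional subspaces, we see that $A$ is a directed union of
finite-dimensional exchange spaces. Theorem \ref{tcorrelators} then yields
the convergence and regularity of all $n$-fold products, with no cofiniteness
assumption.}
\end{rem}

\section{Vertex algebras associated with braided categories}

In this section the exchange relations are prescribed by a braiding. We show
that local finiteness is then automatic, and that the braiding passes to the
algebra generated.

Let $\cK$ be a small $\C$-linear braided monoidal category, with braiding $c$
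and unit object $O$. Let $\cM$ be a small $\C$-linear left $\cK$-module
category. Assume that all morphism spaces are finite-dimensional. Neither
category need be abelian, semisimple or rigid. Associativity and unit
constraints are suppressed, as coherence permits.

Let $W$ be a linear functor from $\cM$ to vector spaces. A field of
{\em type} $X\in\cK$ is a natural transformation
$$a(z):W(M)\to W(X\otimes M)\<z\>\qquad(M\in\cM).$$
We regard it as a field on $\bigoplus_MW(M)$. The fields of type $X$ form a
space $\cF_W(X)$, and $\cF_W$ is a functor by $f\cdot a=W(f\otimes1)a$.

We call $a$ a {\em parafermion operator} if, for each $M$, we have
$\tau a=W(f)a$ on $W(M)$ for some automorphism $f$ of $X\otimes M$. Fields
$a,b$ of types $X,X'$ are {\em mutually local} if $(a,b)$ and $(b,a)$ are
compatible and
\begin{equation}\label{ebraided}
\sigma_1\<a,b;w\>=W(c_{X',X}\otimes1_M)\<b,a;w\>\qquad(w\in W(M)),
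\end{equation}
together with the same relation for $(b,a)$.

A {\em $\cK$-vertex algebra} is a linear functor $V$ from $\cK$ to vector
spaces, with a vector ${\bf 1}\in V(O)$ and natural maps
$$Y(\cdot,z):V(X)\otimes V(X')\to V(X\otimes X')\<z\>,$$
such that (V1) and (V2) hold and
$$\sigma_1\Phi(u,v;w)=V(c_{X',X}\otimes1)\Phi(v,u;w)
\qquad(u\in V(X),\ v\in V(X')).$$
Modules are functors on $\cM$, defined in the same way.

\begin{thm}\label{tbraided}
Let $\Gamma$ be a set of parafermion operators on $W$, any two of which
(equal or not) are mutually local. Then $\Gamma$ and $I$ generate, under the
products $a_{(\mu)}b$, a subfunctor $V$ of $\cF_W$ consisting of mutually
local fields. It is a $\cK$-vertex algebra, and $W$ is a $V$-module with
$Y_W(a,z)=a(z)$.
\end{thm}

\pf Replace $\cK$ by the equivalent category of finite words in its objects,
and $\cM$ by the category of such words followed by an object of $\cM$. Then
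the constraints are identities, and $M\mapsto X\otimes M$ is injective on
objects.

Let $\cP$ be the algebra of operators on $\bigoplus_MW(M)$ whose restriction
to each $W(M)$ is a finite sum of maps $W(f)$. If $a$ is a field of type $X$
and $P\in\cP$, then naturality and injectivity on objects give $aP=P'a$ for
some $P'\in\cP$. Let $A$ be the span of the fields $Pa$ with $P\in\cP$ and
$a\in\Gamma\cup\{I\}$. Then $\tau A=A$, and $A^n$ is spanned by the products
$Pa_1(z_1)\cdots a_n(z_n)$ with $a_j\in\Gamma\cup\{I\}$. By
(\ref{ebraided}), $A$ is an exchange space.

Let $a_j$ have type $X_j$. The orbit of $Pa_1(z_1)\cdots a_n(z_n)$ under the
$\sigma_i$ lies in the span of the products
$$P\,W(f\otimes1)\,a_{\pi(1)}(z_1)\cdots a_{\pi(n)}(z_n),$$
where $\pi\in S_n$ and
$f\in\Hom(X_{\pi(1)}\otimes\cdots\otimes X_{\pi(n)},
X_1\otimes\cdots\otimes X_n)$. This gives (F1). For $w\in W(M)$ the same
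argument applies to the $\sigma_i$ and $\tau_j$ together, with $f\otimes1$
replaced by an arbitrary morphism between these objects tensored with $M$.
This gives (F2). So Theorem \ref{tmain} applies to $A$. The algebra $\<A\>$
is stable under $\cP$, because $P(a_{(\mu)}b)=(Pa)_{(\mu)}b$.

If $a,b\in\<A\>$ have types $X,X'$, then $a_{(\mu)}b$ is natural, of type
$X\otimes X'$, and
$(f\cdot a)_{(\mu)}(g\cdot b)=(f\otimes g)\cdot(a_{(\mu)}b)$. Let $V(X)$ be
the span of the fields $f\cdot u$ of type $X$, where $u$ is an iterated
product of elements of $\Gamma\cup\{I\}$. Then $V$ is a subfunctor of $\cF_W$
closed under products, and $V(X)\subset\<A\>$.

Suppose that $a$ and $b$ are mutually local with a field $u\in\<A\>$ of type
$X''$. By (\ref{ecable}), Theorem \ref{tcorrelators} and Lemma \ref{lope},
\begin{align*}
\sigma_1\<a_{(\mu)}b,u;w\>&=R_2^\mu\sigma_1\sigma_2\<a,b,u;w\>\\
&=W\big((1_X\otimes c_{X'',X'})(c_{X'',X}\otimes1_{X'})\otimes1_M\big)
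R_2^\mu\<u,a,b;w\>\\
&=W(c_{X'',X\otimes X'}\otimes1_M)\<u,a_{(\mu)}b;w\>.
\end{align*}
The last step is one hexagon identity. The other hexagon identity and the
second formula in (\ref{ecable}) give the relation in the opposite order.
Locality is also preserved by $a\mapsto f\cdot a$, since $c$ is natural. By
induction, all fields in $V$ are mutually local.

Axioms (V1) and (V2) are inherited from $\<A\>$. The remaining axiom follows
by expanding $\sigma_1\<a,b,u;w\>=W(c_{X',X}\otimes1)\<b,a,u;w\>$ along
$[1,3]$. \qed

The following reconstruction theorem is the counterpart of the existence
theorems of [FKRW], [BK] and [BV2].

\begin{thm}\label{treconstruction}
In Theorem \ref{tbraided}, let $\cM=\cK$. Suppose given $e\in W(O)$ and a
natural endomorphism $D_W$ of $W$, with $D_We=0$ and $[D_W,a(z)]=a'(z)$ for
$a\in\Gamma$. Suppose that $e$ generates the functor $W$ under the
coefficients of the fields in $\Gamma$. Then $\phi(v)=v(z)e|_{z=0}$ defines
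an isomorphism of $V$-modules $V\to W$. Thus $W$ is a $\cK$-vertex algebra
with vacuum $e$, and $Y(\phi(a),z)=a(z)$ for $a\in\Gamma$.
\end{thm}

\pf The relation $[D_W,v(z)]=v'(z)$ passes to products, because $R_1^\mu$
turns $\partial_1+\partial_2$ into $d/dz$. So it holds on $V$, and $v(z)e$
solves $f'=D_Wf$. The lowest term of a nonzero solution, in any class of
exponents modulo $\Z$, must be a constant. Hence $v(z)e=e^{zD_W}\phi(v)$. It
follows that
$$\iota\<u,v;e\>=u(z_1)e^{z_2D_W}\phi(v)=e^{z_2D_W}u(z_1-z_2)\phi(v).$$
In each degree the right side is a finite sum of terms $(z_1-z_2)^\mu z_2^k$.
Applying $R_1^\mu$ and setting $z_2=0$ gives
$\phi(u_{(\mu)}v)=u_\mu\phi(v)$. So $\phi$ is a homomorphism, and it is onto
because $e$ generates $W$.

If $\phi(v)=0$, then $\<u,v;e\>=0$ for all $u$. By (\ref{ebraided}),
$\<v,u;e\>=0$, so $v(z)\phi(u)=0$ for all $u$. Hence $v=0$. \qed

Finally we treat the problem of [GL]. Let $G$ be an abelian group with a
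normalized $\C^\times$-valued abelian $3$-cocycle $(F,\Omega)$, so that
\begin{gather*}
F(g,h,k)F(g,h+k,l)F(h,k,l)=F(g+h,k,l)F(g,h,k+l),\\
F(g,h,k)^{-1}\Omega(g,h+k)F(h,k,g)^{-1}=\Omega(g,h)F(h,g,k)^{-1}\Omega(g,k),\\
F(g,h,k)\Omega(g+h,k)F(k,g,h)=\Omega(h,k)F(g,k,h)\Omega(g,k).
\end{gather*}
Define the bilinear form $(g,h)\in\C/\Z$ by
$e^{2\pi i(g,h)}=\Omega(g,h)\Omega(h,g)$.

Let $S$ be a $G$-set. Suppose given a normalized function $F$ on
$G\times G\times S$ satisfying the first identity for $l\in S$. Suppose also
given $(g,s)\in\C/\Z$, additive in $g$, with $(g,h+s)=(g,h)+(g,s)$. For
example, one may take $S=G$. For $s$ in $G$ or in $S$, put
$$B(g,h,s)=F(g,h,s)\,\Omega(g,h)\,F(h,g,s)^{-1}.$$
A field on $W=\bigoplus_{s\in S}W^s$ has {\em degree} $g$ if it maps each
$W^s$ into $z^{-(g,s)}W^{g+s}((z))$.

We use the notion of abelian intertwining algebra of [DL], without the
Virasoro and weight axioms and with complex exponents allowed, as [GL] does
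for generalized vertex algebras. It is a space $V=\bigoplus_gV^g$ with
${\bf 1}\in V^0$ and a map $Y$ satisfying (V1), such that $Y(u,z)$ has degree
$g$ for $u\in V^g$, and such that for $u\in V^g$, $v\in V^h$ and $w\in V^s$,
\begin{align}
&z_0^{-1}\Big(\frac{z_1-z_2}{z_0}\Big)^{(g,h)}
\delta\Big(\frac{z_1-z_2}{z_0}\Big)Y(u,z_1)Y(v,z_2)w\nonumber\\
&\quad-B(g,h,s)\,z_0^{-1}\Big(\frac{z_2-z_1}{e^{\pi i}z_0}\Big)^{(g,h)}
\delta\Big(\frac{z_2-z_1}{-z_0}\Big)Y(v,z_2)Y(u,z_1)w\nonumber\\
&=F(g,h,s)\,z_2^{-1}\Big(\frac{z_1-z_0}{z_2}\Big)^{-(g,s)}
\delta\Big(\frac{z_1-z_0}{z_2}\Big)Y(Y(u,z_0)v,z_2)w.\label{ejacobi}
\end{align}
Here $\delta(z)=\sum_{n\in\Z}z^n$, and binomials are expanded in nonnegative
powers of the second summand. Modules are defined by the same identity with
$w\in W^s$.

\begin{coro}\label{caia}
Let $\Gamma$ be a set of homogeneous fields on $W$. Suppose that for
$a,b\in\Gamma$ of degrees $g,h$ there is a representative $\kappa\in\C$ of
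$(g,h)$ such that, on every $W^s$,
\begin{equation}\label{eaia}
(z_1-z_2)^\kappa a(z_1)b(z_2)
=e^{-\pi i\kappa}B(g,h,s)(z_2-z_1)^\kappa b(z_2)a(z_1).
\end{equation}
Then $\Gamma$ generates an abelian intertwining algebra associated with
$(G,F,\Omega)$, of which $W$ is a module. Its products are given on $W^s$ by
$w\mapsto F(g,h,s)^{-1}R_1^\mu\<a,b;w\>$.
\end{coro}

\pf Let $\cK$ and $\cM$ have the elements of $G$ and $S$ as objects, with
endomorphism rings $\C$ and no other nonzero morphisms. Let the constraint
$(g\otimes h)\otimes s\to g\otimes(h\otimes s)$ be $F(g,h,s)$, and let
$c_{h,g}=\Omega(g,h)$. The three cocycle identities are the pentagon and
hexagon axioms. A field of degree $g$ is a parafermion operator of type $g$.
With the constraints restored, the scalar in (\ref{ebraided}) is $B(g,h,s)$,
and the products are as stated.

Apply (\ref{eaia}) to $w\in W^s$. The left side is truncated from below in
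$z_2$, and the right side in $z_1$. So their common value $\Psi$ lies in
$z_1^{-(g,s)}z_2^{-(h,s)}W[[z_1,z_2]][z_1^{-1},z_2^{-1}]$. Hence $(a,b)$ is
compatible, with $\<a,b;w\>=(z_1-z_2)^{-\kappa}\Psi$. Along $\sigma_1$ the
argument of $z_1-z_2$ decreases by $\pi$, so (\ref{eaia}) gives
(\ref{ebraided}). Let $V^g=V(g)$ be given by Theorem \ref{tbraided}.

For $u\in V^g$ and $v\in V^h$, the operator $\sigma_1^2$ multiplies
$\<u,v;w\>$ by $e^{2\pi i(g,h)}$. Hence
$Y(u,x)v\in x^{-(g,h)}V^{g+h}((x))$. If $u$ and $v$ have degrees $g$ and $h$
on $W$, then their products involve no logarithms on $W^s$, and have
exponents in
$$-(g,h+s)-(h,s)+(g,h)=-(g+h,s).$$
By induction, every element of $V^g$ is a field of degree $g$.

Now let $w$ lie in $V^s$ or $W^s$, and let $\Phi$ be the correlator of
$u,v,w$. Its expansions in the regions $|z_1|>|z_2|$, $|z_2|>|z_1|$ and
$|z_2|>|z_1-z_2|$ are
$$Y(u,z_1)Y(v,z_2)w,\qquad B(g,h,s)Y(v,z_2)Y(u,z_1)w,\qquad
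F(g,h,s)Y(Y(u,z_1-z_2)v,z_2)w.$$
So $\Phi$ has scalar monodromy and bounded order along each of the three
singular lines. Therefore
$$\Phi=(z_1-z_2)^{-(g,h)}z_1^{-(g,s)}z_2^{-(h,s)}q(z_1,z_2),$$
where $q$ is a formal power series divided by a power of $z_1z_2(z_1-z_2)$.
Apply to $q$ the identity ([FLM])
$$z_0^{-1}\delta\Big(\frac{z_1-z_2}{z_0}\Big)
-z_0^{-1}\delta\Big(\frac{z_2-z_1}{-z_0}\Big)
=z_2^{-1}\delta\Big(\frac{z_1-z_0}{z_2}\Big),$$
and multiply by $z_0^{-(g,h)}z_1^{-(g,s)}z_2^{-(h,s)}$. Since
$$z_2^{-1}\Big(\frac{z_1-z_0}{z_2}\Big)^{-\alpha}
\delta\Big(\frac{z_1-z_0}{z_2}\Big)
=z_1^{-1}\Big(\frac{z_2+z_0}{z_1}\Big)^{\alpha}
\delta\Big(\frac{z_2+z_0}{z_1}\Big)\qquad(\alpha\in\C),$$
the result is (\ref{ejacobi}). \qed

\begin{rem}
{\em Take $F=1$ and $\Omega(g,h)=c(g,h)e^{\pi i(g,h)}$, where
$c(\cdot,\cdot)$ is an alternating bicharacter and $(\cdot,\cdot)$ is a
symmetric bilinear form with values in $\C/2\Z$. Then (\ref{eaia}) is the
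generalized weak commutativity of [GL], and Corollary \ref{caia} reduces to
Theorem 3.15 there.}
\end{rem}

\begin{thebibliography}{FKRW}
\bibitem[BK]{BK} B. Bakalov and V. G. Kac, Generalized vertex algebras,
arXiv:math/0602072.
\bibitem[BV1]{BV1} B. Bakalov and J. J. Villarreal, Logarithmic vertex
algebras, arXiv:2107.10206.
\bibitem[BV2]{BV2} B. Bakalov and J. J. Villarreal, Braided logarithmic
vertex algebras, arXiv:2406.08458.
\bibitem[C]{C} L. Chen, On axiomatic approaches to intertwining operator
algebras, arXiv:1503.06428.
\bibitem[D]{D} P. Deligne, {\em \'Equations diff\'erentielles \`a points
singuliers r\'eguliers}, Lecture Notes in Math. 163, Springer, 1970.
\bibitem[DL]{DL} C. Dong and J. Lepowsky, {\em Generalized Vertex Algebras
and Relative Vertex Operators}, Progress in Math. 112, Birkh\"auser, 1993.
\bibitem[DP]{DP} C. De Concini and C. Procesi, Wonderful models of subspace
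arrangements, {\em Selecta Math.} 1 (1995), 459--494.
\bibitem[FKRW]{FKRW} E. Frenkel, V. Kac, A. Radul and W. Wang,
$W_{1+\infty}$ and $W(gl_N)$ with central charge $N$, {\em Commun. Math.
Phys.} 170 (1995), 337--357.
\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, {\em Vertex
Operator Algebras and the Monster}, Academic Press, 1988.
\bibitem[G]{G} A. Grothendieck, {\em Cohomologie locale des faisceaux
coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA 2)},
North-Holland, 1968.
\bibitem[GL]{GL} Y. Gao and H. Li, Generalized vertex algebras generated by
parafermion-like vertex operators, arXiv:math/0006104.
\bibitem[H1]{H1} Y.-Z. Huang, Generalized rationality and a ``Jacobi
identity'' for intertwining operator algebras, arXiv:q-alg/9704008.
\bibitem[H2]{H2} Y.-Z. Huang, Differential equations and intertwining
operators, {\em Commun. Contemp. Math.} 7 (2005), 375--400.
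\bibitem[Li1]{Li1} H. Li, Local systems of vertex operators, vertex
superalgebras and modules, {\em J. Pure Appl. Algebra} 109 (1996), 143--195.
\bibitem[Li2]{Li2} H. Li, Nonlocal vertex algebras generated by formal vertex
operators, {\em Selecta Math.} 11 (2005), 349--397.
\bibitem[Mo]{Mo} Y. Moriwaki, Vertex operator algebra and parenthesized braid
operad, arXiv:2209.10443.
\bibitem[MS]{MS} G. Moore and N. Seiberg, Classical and quantum conformal
field theory, {\em Commun. Math. Phys.} 123 (1989), 177--254.
\bibitem[RS]{RS} K.-H. Rehren and B. Schroer, Einstein causality and Artin
braids, {\em Nucl. Phys.} B312 (1989), 715--750.
\bibitem[TK]{TK} A. Tsuchiya and Y. Kanie, Vertex operators in conformal
field theory on ${\mathbb P}^1$ and monodromy representations of braid group,
{\em Adv. Stud. Pure Math.} 16 (1988), 297--372.
\end{thebibliography}

\end{document}
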